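\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp stability of simplex slicing, in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the dimension-free stability estimate for Webb's simplex slicing inequality. We also determine the maximal central sections of the regular simplex of every codimension, with a stability estimate of optimal order and a universal constant.
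\end{abstract}

\maketitle

\section{Introduction}

A sharp inequality with known extremisers invites two further questions: at what rate does it improve as one moves away from them, and what is the best constant in that rate? For volumes of sections of classical convex bodies, the first question has recently been answered in several cases, notably for Ball's cube slicing inequality \cite{Ball-cube} and its relatives, see \cite{CNT, GTW, MR}. The constants obtained are typically very small. The survey \cite{NT} gives the background.

Our subject is the regular simplex. Webb \cite{W} proved that its largest hyperplane sections through the barycentre are those containing all but two vertices. Myroshnychenko, Tang, Tatarko and Tkocz \cite{MTTT} added a deficit term, linear in the distance to the extremisers, with the constant $2\cdot 10^{-5}$. Since then, Webb's inequality has been given a new proof \cite{BP} and has led to sharp moment comparisons \cite{BTT, MRTT}, whilst the minimal sections have been found by Ambrus and G\'argy\'an \cite{AG}, following an asymptotically sharp bound of Tang \cite{Tang}. We know of no improvement on the estimate of \cite{MTTT}.

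Less is known in higher codimension. The problem of the maximal central sections goes back to Webb's thesis \cite{W-phd}. Dirksen \cite{Dir} obtained the expected sharp bound under the additional hypothesis that no vertex is too far from the slicing subspace.

In this paper we obtain the optimal constant in the theorem of \cite{MTTT}. We then extend that theorem to all codimensions, which in particular removes Dirksen's hypothesis.

\section{Results}

Let $e_1, \dots, e_{n+1}$ be the standard basis of $\R^{n+1}$, let $\1_I = \sum_{j \in I} e_j$ and $\1 = (1, \dots, 1)$, and let $\Delta_n = \mathrm{conv}\{e_1, \dots, e_{n+1}\}$. We write $P_E$ for the orthogonal projection onto a subspace $E$. The coordinates of $X = (X_1, \dots, X_{n+1})$ are independent standard exponential random variables.

A central section of $\Delta_n$ of codimension $\ell$ has the form $\Delta_n \cap E^\perp$, where $E$ is an $\ell$-dimensional subspace of $\1^\perp$. Integration over the level sets of $\scal{x}{\1}$ gives
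\begin{equation}\label{eq:vol}
\vol_{n-\ell}(\Delta_n \cap E^\perp) = \frac{\sqrt{n+1}}{(n-\ell)!}\,p(E), \qquad p(E) = \int_{E^\perp \cap [0,\infty)^{n+1}} e^{-\scal{x}{\1}} \dd x.
\end{equation}
Thus $p(E)$ is the value at $0$ of the log-concave density of $P_EX$, and $p(\{0\}) = 1$. When $E$ is spanned by a unit vector $a$, we have $p(E) = p_a(0)$, where $p_a$ is the density of $\sum a_jX_j$.

\subsection{Hyperplane sections}
Consider unit vectors $a$ with
\begin{equation}\label{eq:a}
\sum_{j=1}^{n+1} a_j = 0, \quad a_1 \geq \dots \geq a_{n+1}, \qquad \text{and put} \quad \delta(a) = \left|a - \frac{e_1 - e_{n+1}}{\sqrt2}\right|^2.
\end{equation}
Webb's inequality reads $p_a(0) \leq \frac{1}{\sqrt2}$. Theorem 1 of \cite{MTTT} lowers the right hand side by $\frac{1}{10}\sqrt{\delta(a)}$ when $\delta(a) \leq \frac{1}{2000}$, and by $2\sqrt2\cdot 10^{-5}$ otherwise. Our first result is stronger in both ranges.

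\begin{theorem}\label{thm:sharp}
For every $n \geq 1$ and every unit vector $a$ as in \eqref{eq:a},
\begin{equation}\label{eq:sharp}
p_a(0) \leq \frac{1}{\sqrt2} - \frac12\left(1 - \frac{1}{\sqrt\pi}\right)\sqrt{\delta(a)}.
\end{equation}
The constant $\frac12(1 - \frac{1}{\sqrt\pi}) = 0.2179..$ is the largest one valid in all dimensions.
\end{theorem}

The main ingredient is a nonlinear bound, which is attained at infinitely many values of $\delta(a)$.

\begin{theorem}\label{thm:profile}
For a unit vector $a$ as in \eqref{eq:a}, let $k = \frac{2}{(a_1 - a_{n+1})^2} = \big(1 - \frac{\delta(a)}{2}\big)^{-2}$. Then
\begin{equation}\label{eq:profile}
p_a(0) \leq \sqrt{\frac{k}{2\pi}}\;\frac{\Gamma(k - \frac12)}{\Gamma(k)}.
\end{equation}
Equality holds when $k$ is an integer and $a$ has $k$ coordinates equal to $\frac{1}{\sqrt{2k}}$ and $k$ coordinates equal to $-\frac{1}{\sqrt{2k}}$.
\end{theorem}

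The Fourier-analytic argument of \cite{W, MTTT} gives \eqref{eq:profile} with $k$ replaced by the smaller number $1/(2\max a_j^2)$, provided that this exceeds $\frac12$. It discards the phase of the characteristic function, so it cannot distinguish large weights of equal signs from those of opposite signs. We keep the phase by integrating along the contour introduced for the lower bound by Tang \cite{Tang}, and we estimate the integrand by a variational argument.

\subsection{Sections of arbitrary codimension}
For a set $I$ of $\ell+1$ indices, let $E_I = \{x \in \R^I : \sum x_j = 0\}$. The section $\Delta_n \cap E_I^\perp$ is the convex hull of the vertices $e_j$, $j \notin I$, and the barycentre of the opposite face, and $p(E_I) = (\ell+1)^{-1/2}$. Using the Hilbert--Schmidt norm, we set
\[
d(E) = \min_{|I| = \ell+1}\|P_E - P_{E_I}\|_{HS}.
\]
For $E = \R a$, we have $\delta(a) \leq d(E)^2 \leq 2\delta(a)$.

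\begin{theorem}\label{thm:codim}
There is a universal constant $c > 0$ such that for all $1 \leq \ell \leq n$ and every $\ell$-dimensional subspace $E$ of $\1^\perp$,
\[
\vol_{n-\ell}(\Delta_n \cap E^\perp) \leq \frac{\sqrt{n+1}}{(n-\ell)!\sqrt{\ell+1}}\exp\Big\{-c\big(d(E) + d(E)^2\big)\Big\}.
\]
In particular, the central sections of maximal volume are exactly the $\Delta_n \cap E_I^\perp$.
\end{theorem}

The order $d + d^2$ is optimal for small as well as for large $d$, see Remark \ref{rem:opt}. We do not determine the best $c$.

Without the exponential factor, the inequality was proved in \cite{Dir} when $|P_Ee_j|^2 \leq \frac{\ell}{\ell+1}$ for all $j$. Our scheme is modelled on Ball's treatment of the cube \cite{Ball-sec}: we use the Brascamp--Lieb inequality under this condition, and we lower the codimension when it fails. The idea of such a reduction for the simplex goes back to \cite{W-phd}. What makes it work is a Gr\"unbaum-type inequality, Lemma \ref{lm:Gru}. We note that the bound without the exponential factor could also be deduced from the statement that simplices maximise the isotropic constant, a proof of which has recently been announced in \cite{OAI}. We make no use of that result.

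\section{Proofs for hyperplanes: Theorems \ref{thm:sharp} and \ref{thm:profile}}

\subsection{Auxiliary results}

In this section $z = x + iy$ lies in the upper half-plane, $y > 0$. For $\alpha \in \R$ and a compactly supported probability measure $\nu$ on $\R$, define
\[
\gamma(\alpha, z) = \frac{\log(1 - \alpha z) + \alpha z}{\alpha^2} = -z^2\int_0^1 \frac{t \,\dd t}{1 - t\alpha z}, \qquad \phi_\nu(z) = \int \gamma(\alpha, z)\, \dd\nu(\alpha).
\]
We use the principal branch of the logarithm, and the second formula for $\gamma$ covers $\alpha = 0$. Note that
\begin{equation}\label{eq:phi'}
\phi_\nu'(z) = -\int \frac{z\,\dd\nu(\alpha)}{1 - \alpha z}, \qquad \im \phi_\nu'(z) = -y\int \frac{\dd\nu(\alpha)}{|1 - \alpha z|^2} < 0.
\end{equation}
The first lemma is essentially Tang's contour representation.

\begin{lemma}[cf. \cite{Tang}]\label{lm:contour}
Let $a$ be as in \eqref{eq:a} and let $\nu$ be the measure with mass $a_j^2$ at $a_j$ for each $j$. For every $y > 0$ there is a unique point $z(y)$ with imaginary part $y$ at which $\phi_\nu$ is real, and
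\[
p_a(0) = \frac1\pi\int_0^\infty e^{-\phi_\nu(z(y))}\dd y.
\]
\end{lemma}
\begin{proof}
Since $\sum a_j = 0$, we have $\phi_\nu(z) = \sum \log(1 - a_jz)$. Hence $e^{\phi_\nu} = P$, where $P(z) = \prod(1 - a_jz)$ is a polynomial of degree at least $2$ with real roots. By \eqref{eq:phi'}, $x \mapsto \im\phi_\nu(x+iy)$ has a negative derivative. Its limits at $-\infty$ and $+\infty$ are $\pi\#\{j : a_j < 0\}$ and $-\pi\#\{j : a_j > 0\}$. So $z(y)$ is well defined and smooth. For small $\eta > 0$ we have $\phi_\nu'(-\eta) > 0 > \phi_\nu'(\eta)$, and $\im\phi_\nu(\pm\eta + iy) = y\phi_\nu'(\pm\eta) + O(y^2)$. Therefore $z(y) \to 0$ as $y \to 0$.

Let $\Pi$ be the primitive of $1/P$ on the upper half-plane with $\Pi(0) = 0$. As $1/P(z) = O(|z|^{-2})$, it has a limit at infinity. Along the imaginary axis, Fourier inversion gives $\im\Pi(\infty) = \re\int_0^\infty \frac{\dd t}{P(it)} = \pi p_a(0)$. Along our curve $P$ is real, so $\frac{\dd}{\dd y}\im\Pi(z(y)) = 1/P(z(y))$.
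\end{proof}

The next lemma is the key step. For $h > 0$, let $\cM_h$ be the set of probability measures supported in some interval $[-v, u]$ with $u, v \geq 0$ and $u + v = 2h$.

\begin{lemma}\label{lm:key}
If $\nu \in \cM_h$ and $\phi_\nu(z)$ is real, then
\[
\phi_\nu(z) \geq \Lambda_h(y) := \frac{\log(1 + h^2y^2)}{2h^2}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: An extremal counterexample.} If $\phi_\nu(z)$ is real, then taking the imaginary part of $\phi_\nu(z)/z$ yields
\begin{equation}\label{eq:proper}
\phi_\nu(z) = |z|^2\int\!\!\int_0^1\frac{t\,\dd t\,\dd\nu(\alpha)}{|1 - t\alpha z|^2} \geq \int_0^1\frac{|z|^2t\,\dd t}{(1 + 2ht|z|)^2}.
\end{equation}
The right hand side is positive and tends to infinity with $|z|$.

Suppose that the lemma fails at a point with imaginary part $y_0$. For a small $\eta > 0$, the function $W(\nu, z) = \phi_\nu(z) - (1-\eta)\Lambda_h(y)$ then takes a negative value $W_0$ on the set
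\[
\{(\nu, z) : \ \nu \in \cM_h, \ 0 < y \leq y_0, \ \phi_\nu(z) \in \R\}.
\]
Where $W \leq W_0$, inequality \eqref{eq:proper} shows that $y$ is bounded away from $0$ and $|z|$ is bounded. Since $\cM_h$ is weakly compact, $W$ attains its minimum on this set, say at $(\nu, z)$. Fix an interval $[-v,u]$ for $\nu$ as in the definition of $\cM_h$, and put
\[
\Lambda = \phi_\nu(z) > 0, \qquad \frac1L = \im\frac{1}{\phi_\nu'(z)} > 0, \qquad \zeta = \frac{-iL}{\phi_\nu'(z)}, \qquad F(\alpha) = \re\big(\zeta\gamma(\alpha, z)\big).
\]
Then $\re\zeta = 1$, $\re(\zeta\phi_\nu'(z)) = 0$ and $\int F\dd\nu = \Lambda$.

\emph{Step 2: First variations.} Let $\nu_t$ and $y_t$, $t \geq 0$, be one of the variations of $\nu$ and $y$ listed below. By \eqref{eq:phi'} and the implicit function theorem, we can choose $x_t$ so that $\phi_{\nu_t}(x_t + iy_t)$ stays real. Because $\re\zeta = 1$ and $\re(\zeta\phi_\nu'(z)) = 0$, its derivative at $t = 0$ equals that of $\re(\zeta\phi_{\nu_t}(x + iy_t))$, with $x$ frozen. We decrease $y$, we mix $\nu$ with a point mass at $\alpha \in [-v,u]$, and, if $u > 0$, we translate $\nu$ to the left. By minimality these give, respectively,
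\begin{align}
&\frac1L > \frac1y + h^2y, \label{eq:var1}\\
&F \geq \Lambda \quad \text{on } [-v,u], \label{eq:var2}\\
&\int F'\dd\nu \leq 0 \quad \text{if } u > 0. \label{eq:var3}
\end{align}
By \eqref{eq:var2}, $\nu$ is supported in the set where $F = \Lambda$.

\emph{Step 3: $\nu$ is supported on the end-points.} Differentiating $\alpha^2\gamma(\alpha,z)$ in $\alpha$, we find
\begin{equation}\label{eq:K}
\alpha F'(\alpha) + 2F(\alpha) = K(\alpha) := -\re\frac{\zeta z^2}{1 - \alpha z}.
\end{equation}
Consequently,
\[
\big(\alpha^2(F(\alpha) - \Lambda)\big)' = \alpha(K(\alpha) - 2\Lambda) = \frac{\alpha Q(\alpha)}{|1 - \alpha z|^2},
\]
where $Q$ is a quadratic polynomial with leading coefficient $-2\Lambda|z|^2 < 0$. Suppose that $F(\alpha_0) = \Lambda$ with $-v < \alpha_0 < u$. Then $F'(\alpha_0) = 0$, so $Q(\alpha_0) = 0$. If $\alpha_0 \neq 0$, Rolle's theorem gives a second root of $Q$ between $0$ and $\alpha_0$. If $\alpha_0 = 0$, the root is double, by \eqref{eq:K}. In both cases $Q < 0$ outside the segment joining $0$ to $\alpha_0$. So $F < \Lambda$ just beyond $\alpha_0$, contrary to \eqref{eq:var2}. Thus $\nu$ has some mass $\lambda$ at $u$ and mass $1 - \lambda$ at $-v$.

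\emph{Step 4: The contradiction.} Let $b = (1-\lambda)u - \lambda v$ and $V = 4h^2\lambda(1-\lambda) \leq h^2$. By \eqref{eq:phi'},
\begin{equation}\label{eq:1/phi'}
\frac{1}{\phi_\nu'(z)} = -\frac{(1 - uz)(1 + vz)}{z(1 - bz)} = -\frac1z + (u - v - b) + \frac{Vz}{1 - bz}.
\end{equation}
Hence $\frac1L = \frac{y}{|z|^2} + \frac{Vy}{|1 - bz|^2}$. In view of \eqref{eq:var1}, this forces $0 < \lambda < 1$ and $|1 - bz| < 1$. In particular $b \neq 0$. Reflecting $\nu$ and replacing $z$ with $-\bar z$ if necessary, we can assume that $b > 0$. Then $u > 0$.

From the definition of $\zeta$ and \eqref{eq:1/phi'}, we get $K(u) = L\im\frac{z(1+vz)}{1-bz}$ and $K(-v) = L\im\frac{z(1-uz)}{1-bz}$. Therefore
\[
K(u) - K(-v) = 2hL\im\frac{z^2}{1 - bz} = 2hLy\,\frac{1 - |1-bz|^2}{b\,|1-bz|^2} > 0.
\]
Moreover, $F(u) = F(-v) = \Lambda$, and $F'(u) \leq 0$ by \eqref{eq:var2}. So \eqref{eq:K} gives
\[
vF'(-v) = 2\Lambda - K(-v) > 2\Lambda - K(u) = -uF'(u) \geq 0.
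\]
In particular $v > 0$, and $b > 0$ means that $\frac{1-\lambda}{v} > \frac{\lambda}{u}$. We conclude that
\[
\int F'\dd\nu = \frac{1-\lambda}{v}\big(2\Lambda - K(-v)\big) - \frac{\lambda}{u}\big(2\Lambda - K(u)\big) > 0,
\]
which contradicts \eqref{eq:var3}.
\end{proof}

Near the extremiser we use two more bounds. The first is Webb's, and it is also the case $\ell = 1$ of Lemma \ref{lm:delete} below.

\begin{lemma}[Webb, \cite{W}]\label{lm:Webb}
For $a$ as in \eqref{eq:a}, we have $p_a(0) \leq \frac{1}{2\max_j|a_j|}$.
\end{lemma}

\begin{lemma}\label{lm:elliptic}
For $a$ as in \eqref{eq:a}, let $u = a_1$, $v = -a_{n+1}$, $h = \frac{u+v}{2}$ and $\sigma = \sqrt{1 - u^2 - v^2}$. If $0 \leq \sigma_0 < h$ and $(u+\sigma)(v+\sigma) \geq (h + \sigma_0)^2$, then
\[
p_a(0) \leq \frac{1}{2h + (\pi - 2)\sigma_0}.
\]
\end{lemma}
\begin{proof}
Let $R_F(A,B,C) = \frac12\int_0^\infty[(r+A)(r+B)(r+C)]^{-1/2}\dd r$. We have $\prod_{j=2}^n(1 + a_j^2t^2) \geq 1 + \sigma^2t^2$, so Fourier inversion and the substitution $r = t^{-2}$ give
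\[
\pi p_a(0) \leq \int_0^\infty\frac{\dd t}{\sqrt{(1+u^2t^2)(1+v^2t^2)(1+\sigma^2t^2)}} = R_F(u^2, v^2, \sigma^2).
\]
The classical duplication formula (see \cite{Car}) states that for $A, B > 0$ and $C \geq 0$,
\[
R_F(A^2,B^2,C^2) = 2R_F\big((A+B)(A+C),\,(A+B)(B+C),\,(A+C)(B+C)\big).
\]
The function $R_F$ is decreasing in each variable. It does not decrease when two variables are replaced with their geometric mean, since $(r+A)(r+B) \geq (r + \sqrt{AB})^2$. Using duplication twice, with $G = h + \sigma_0$ and $\sigma_0 = h\cos\theta$, $0 < \theta \leq \frac\pi2$, we obtain
\[
R_F(u^2,v^2,\sigma^2) \leq 2R_F(2hG, 2hG, G^2) = R_F(h^2,h^2,\sigma_0^2) = \frac{\theta}{h\sin\theta}.
\]
It remains to see that $\pi\sin\theta - 2\theta - (\pi-2)\theta\cos\theta \geq 0$ on $[0,\frac\pi2]$. This function vanishes at both end-points, and its derivative $\big((\pi-2)\theta - 2\tan\frac\theta2\big)\sin\theta$ is first positive and then negative.
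\end{proof}

\subsection{Proof of Theorem \ref{thm:profile}}
The measure $\nu$ of Lemma \ref{lm:contour} belongs to $\cM_h$ with $h = \frac12(a_1 - a_{n+1}) = \frac{1}{\sqrt{2k}}$. By Lemmas \ref{lm:contour} and \ref{lm:key},
\[
p_a(0) \leq \frac1\pi\int_0^\infty\left(1 + \frac{y^2}{2k}\right)^{-k}\dd y = \sqrt{\frac{k}{2\pi}}\;\frac{\Gamma(k-\frac12)}{\Gamma(k)}.
\]
For the vectors described in the statement, the integrand is the characteristic function of $\sum a_jX_j$, so equality holds. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
For the extremal vectors of Theorem \ref{thm:profile}, we have $\delta(a) \to 2$ and $p_a(0) \to \frac{1}{\sqrt{2\pi}}$ as $k \to \infty$. In the limit \eqref{eq:sharp} becomes an equality, so its constant cannot be increased.

Keep the notation $u, v, h, \sigma$ of Lemma \ref{lm:elliptic} and let $s = \sqrt2h = 1 - \frac{\delta(a)}{2} \in (0,1]$. Inequality \eqref{eq:sharp} is equivalent to
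\begin{equation}\label{eq:goal}
\sqrt2\,p_a(0) \leq 1 - \kappa\sqrt{1-s}, \qquad \kappa = 1 - \frac{1}{\sqrt\pi} = 0.43581...
\end{equation}

\subsubsection{Near the maximiser: $s \geq 0.9$}
Let $r = \sqrt{1-s} \leq \sqrt{0.1}$. Since $\frac{\kappa}{1 - \kappa\sqrt{0.1}} < 0.506$, we have $\frac{1}{1 - \kappa r} \leq 1 + 0.506r = s + r^2 + 0.506r \leq s + 0.823r$. It thus suffices to show that
\[
\frac{1}{\sqrt2\,p_a(0)} \geq s + 0.823r.
\]
Put $t = \frac{|u-v|}{\sqrt2}$.

\emph{Case 1: $t \geq 0.823r$.} Lemma \ref{lm:Webb} gives $\frac{1}{\sqrt2p_a(0)} \geq s + t$, as required.

\emph{Case 2: $t < 0.823r$.} Now $t^2 \leq 0.678r^2$ and $\sigma^2 = r^2(2 - r^2) - t^2 \geq 1.222r^2$, so $\sigma \geq 1.105r$. Take $\sigma_0 = 1.02r < h$. As $2h + 2.125r = \sqrt2(1 - r^2) + 2.125r \geq \sqrt2$, we get
\begin{align*}
(u+\sigma)(v+\sigma) - (h+\sigma_0)^2 &= (h+\sigma)^2 - (h+\sigma_0)^2 - \tfrac12t^2 \\
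&\geq 0.085r\,(2h + 2.125r) - 0.339r^2 \geq 0.12r - 0.108r \geq 0.
\end{align*}
By Lemma \ref{lm:elliptic}, $\frac{1}{\sqrt2p_a(0)} \geq s + \frac{\pi-2}{\sqrt2}\cdot1.02r \geq s + 0.823r$.

\subsubsection{Away from the maximiser: $s \leq 0.9$}
Watson's inequality \cite{Wat} states that $\Gamma(x+\frac12)/\Gamma(x+1) \leq (x + \frac14)^{-1/2}$ for $x \geq 0$. We apply it with $x = k+1$, where $k = s^{-2}$. Theorem \ref{thm:profile} then yields
\[
\sqrt{2\pi}\,p_a(0) \leq \frac{k^{3/2}(k+1)}{k^2 - \frac14}\cdot\frac{\Gamma(k+\frac32)}{\Gamma(k+2)} \leq B(s) := \frac{1 + s^2}{(1 - \frac14s^4)\sqrt{1 + \frac54s^2}}.
\]
As a function of $w = s^2 \in [0,1]$, $\log B$ has derivative $\frac38$ at $0$, and its second derivative is at least
\[
-\frac{1}{(1+w)^2} + \frac{25}{32(1+\frac54w)^2} + \frac12 \geq \frac12 - \frac{1}{2(1+w)^2} \geq 0.
\]
So $B$ is increasing and convex in $w$, hence convex in $s$.

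To get \eqref{eq:goal} we need $B(s) \leq T(s) := \sqrt\pi - (\sqrt\pi - 1)\sqrt{1-s}$. The convex function $T$ lies above its tangents at $0$ and at $0.9$,
\[
T_1(s) = 1 + \tfrac12(\sqrt\pi - 1)s, \qquad T_2(s) = \sqrt\pi - \tfrac{\sqrt{10}}{2}(\sqrt\pi - 1)(1.1 - s).
\]
We have
\begin{gather*}
B(0) = T_1(0), \qquad B(0.7) < 1.25 < 1.27 < T_1(0.7) < T_2(0.7), \\
B(0.9) < 1.527 < 1.528 < T_2(0.9).
\end{gather*}
By convexity, $B \leq T_1$ on $[0, 0.7]$ and $B \leq T_2$ on $[0.7, 0.9]$. This completes the proof. \qed

\section{Proof for arbitrary codimension: Theorem \ref{thm:codim}}

For a subspace $E$ of $\1^\perp$ of dimension $\ell$, we write
\[
b_j = b_j(E) = |P_Ee_j|^2, \qquad \cD(E) = -\log\big((\ell+1)p(E)^2\big), \qquad \tau(E) = \min_{|I| = \ell+1}\sum_{j \notin I}b_j.
\]
Then $\sum b_j = \ell$ and $b_j < 1$. By \eqref{eq:vol}, our goal is to bound $\cD(E)$ from below by a universal multiple of $d(E) + d(E)^2$. We have
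\begin{equation}\label{eq:d-tau}
\tau(E) \leq d(E)^2 \leq 2\tau(E) + 2.
\end{equation}
For the left inequality, keep only the columns $j \notin I$ of $P_E - P_{E_I}$. For the right one, use $\|P_E - P_{E_I}\|_{HS}^2 = 2\ell - 2\tr(P_EP_{E_I})$ and $\tr(P_EP_{E_I}) \geq \sum_{j \in I}b_j - 1$. Finally, for $\ell \geq 1$, we define $\epsilon = \epsilon(E) \in [0,1)$ by
\[
\max\left\{\frac{\ell}{\ell+1},\ \max_j b_j\right\} = \frac{\ell + \epsilon}{\ell+1}.
\]
Dirksen's hypothesis says that $\epsilon(E) = 0$.

\subsection{Auxiliary results}

We start with a relative of the Gr\"unbaum-type inequalities for sections from \cite{MNRY, MSZ}. For $\ell = 1$ it is the estimate behind Lemma \ref{lm:Webb}.

\begin{lemma}\label{lm:Gru}
Let $\ell \geq 1$ and let $(U,V)$ be a random vector in $\R^{\ell-1}\times\R$ with a log-concave density $g$, such that $\E U = 0$ and $\E V = 1$. Then
\[
\int_0^\infty e^{-t}g(0,t)\,\dd t \leq \frac{\ell}{\ell+1}\int_\R g(0,t)\,\dd t.
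\]
\end{lemma}
\begin{proof}
By Pr\'ekopa's theorem, the functions $f(y) = \int_\R g(y,t)\dd t$ and $\Theta(y,t) = \int_t^\infty g(y,t')\dd t'$ are log-concave. We need the standard entropy bound (cf. \cite{Fr})
\begin{equation}\label{eq:entropy}
H := -\E\log f(U) \leq -\log f(0) + \ell - 1.
\end{equation}
To see it, note that for $0 < \lambda < 1$, log-concavity and Jensen's inequality give
\[
\lambda^{-(\ell-1)} = \int f(\lambda y)\dd y \geq f(0)^{1-\lambda}\,\E f(U)^{\lambda-1} \geq \big(f(0)e^H\big)^{1-\lambda},
\]
and let $\lambda \to 1$.

On the convex set $\{(y,r) : r > -\log f(y)\}$, define $Q(y,r)$ as the unique $t$ with $\Theta(y,t) = e^{-r}$. The function $Q$ is increasing in $r$. It is concave, because $t \leq Q(y,r)$ is equivalent to $\log\Theta(y,t) + r \geq 0$. Let $T$ be a standard exponential random variable independent of $U$. Then $V$ has the same distribution as $Q(U, T - \log f(U))$. Put $q(r) = Q(0, r - \log f(0))$ for $r > 0$, so that $q(T)$ has density $g(0,\cdot)/f(0)$. Jensen's inequality in $U$ and \eqref{eq:entropy} give
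\[
1 = \E V \leq \E Q(0, H + T) \leq \E q(\ell - 1 + T).
\]

Let $r_0 = \inf\{r > 0 : q(r) > 0\}$ and $\tilde q(r) = q(r_0 + r)$. This function is concave and increasing, $\tilde q \geq \max\{q, 0\}$, and
\[
\frac{1}{f(0)}\int_0^\infty e^{-t}g(0,t)\,\dd t = e^{-r_0}\,\E e^{-\tilde q(T)} \leq \E e^{-\tilde q(T)}.
\]
The function $D(r) = \tilde q(r) - r/\ell$ is concave with $D(0+) \geq 0$. So for some $r_1 \in [0,\infty]$ it is nonnegative on $(0,r_1)$ and negative on $(r_1,\infty)$. Since $\E D(\ell-1+T) \geq 0$, we have $r_1 > \ell-1$ and $\int_{\ell-1}^\infty D(r)e^{-r}\dd r \geq 0$. Hence $\E D(T) \geq 0$.

We claim that
\[
e^{-\tilde q(r)} - e^{-r/\ell} \leq -e^{-r_1/\ell}D(r), \qquad r > 0.
\]
This is clear if $r_1 = \infty$. Otherwise it follows from the mean value theorem, because $\tilde q(r)$ lies between $r/\ell$ and $\tilde q(r_1) = r_1/\ell$. Taking expectations, we obtain $\E e^{-\tilde q(T)} \leq \E e^{-T/\ell} = \frac{\ell}{\ell+1}$.
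\end{proof}

This allows us to lower the codimension.

\begin{lemma}\label{lm:delete}
Let $\ell \geq 1$, $b_j > 0$ and $E' = E \cap e_j^\perp$. Then $p(E) \leq \frac{\ell}{(\ell+1)\sqrt{b_j}}\,p(E')$. In particular, if $\epsilon(E) > 0$ and $b_j = \max_i b_i$, then
\begin{equation}\label{eq:delete}
\cD(E) \geq \cD(E') + \epsilon(E)\log\frac{\ell+1}{\ell}.
\end{equation}
\end{lemma}
\begin{proof}
Let $w_i = P_Ee_i$, so that $E' = E \cap w_j^\perp$. Since $\sum w_i = 0$, the vectors $w_i$, $i \neq j$, span $E$. So $\sum_{i \neq j}X_iw_i$ has a log-concave density on $E$, and its mean is $-w_j$. Write this vector as $U - Vw_j$ with $U \in E'$. Then $(U,V)$ has a log-concave density $g$, with $\E U = 0$ and $\E V = 1$. Moreover, $U = P_{E'}X$ and $P_EX = U + (X_j - V)w_j$, where $X_j$ is independent of $(U,V)$. Therefore
\[
p(E') = \int_\R g(0,t)\,\dd t, \qquad p(E) = \frac{1}{|w_j|}\int_0^\infty e^{-t}g(0,t)\,\dd t,
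\]
and Lemma \ref{lm:Gru} gives the first claim. For $b_j = \frac{\ell+\epsilon}{\ell+1}$ it reads $\cD(E) \geq \cD(E') + \log(1 + \frac\epsilon\ell)$, and \eqref{eq:delete} follows by concavity in $\epsilon$.
\end{proof}

The next lemma is a quantitative form of the Brascamp--Lieb bound from \cite{Dir}.

\begin{lemma}\label{lm:BL}
Let $\ell \geq 1$ and $\omega(b) = (1-b)\log\frac{1}{1-b}$. Then
\begin{align}
\cD(E) + \log(\ell+1) &\geq \sum_j\omega(b_j), \label{eq:BL1}\\
\cD(E) &\geq \tfrac14\tau(E) - 2\epsilon(E)\log(\ell+1). \label{eq:BL2}
\end{align}
\end{lemma}
\begin{proof}
Put $c_j = 1 - b_j$ and $\theta_j = c_j^{-1/2}P_{E^\perp}e_j$. These are unit vectors, and $\sum c_j\theta_j\otimes\theta_j$ is the identity on $E^\perp$. Ball's form of the Brascamp--Lieb inequality \cite{Ball-sec} states that then $\int_{E^\perp}\prod f_j(\scal{x}{\theta_j})^{c_j}\dd x \leq \prod(\int_\R f_j)^{c_j}$ for all nonnegative integrable $f_j$. Taking $f_j(t) = e^{-t/\sqrt{c_j}}$ for $t \geq 0$, and $f_j(t) = 0$ otherwise, gives $p(E)^2 \leq \prod c_j^{c_j}$. This is \eqref{eq:BL1}.

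Let $\beta = \frac{\ell+\epsilon}{\ell+1} \geq \frac12$. Since $\omega(0) = 0$ and $\omega'' \leq -1$, we have $\omega(b) \geq \frac{\omega(\beta)}{\beta}b + \frac12b(\beta - b)$ on $[0,\beta]$. We sum this over $b = b_j$. The first terms contribute
\[
\ell\,\frac{\omega(\beta)}{\beta} = \frac{\ell(1-\epsilon)}{\ell+\epsilon}\log\frac{\ell+1}{1-\epsilon} \geq (1 - 2\epsilon)\log(\ell+1).
\]
For the second terms, let $I$ index the $\ell+1$ largest $b_j$ and let $b^\circ = \min_{j \in I}b_j$. As $\sum_{j \in I}(\beta - b_j) = \epsilon + \tau(E)$, we get
\[
\sum_j b_j(\beta - b_j) \geq b^\circ\sum_{j \in I}(\beta - b_j) + (\beta - b^\circ)\sum_{j \notin I}b_j \geq \beta\tau(E) \geq \tfrac12\tau(E). \qedhere
\]
\end{proof}

The last two lemmas already give the sharp bound on the volume, namely
\begin{equation}\label{eq:D>0}
\cD(E) \geq 0.
\end{equation}
Indeed, $\cD(\{0\}) = 0$, and we argue by induction on $\ell$, using \eqref{eq:BL2} if $\epsilon(E) = 0$ and \eqref{eq:delete} if $\epsilon(E) > 0$. For stability, we need to control the change of $\tau$ in this process.

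\begin{lemma}\label{lm:tau}
Suppose that $E' = E \cap \bigcap_{j \in J}e_j^\perp$ has dimension $\ell - |J|$. Then
\[
\tau(E) \leq \tau(E') + \sum_{j \in J}(1 - b_j(E)).
\]
\end{lemma}
\begin{proof}
The differences $b_j(E) - b_j(E')$ are nonnegative and add up to $|J|$, and $b_j(E') = 0$ for $j \in J$. So their sum over $j \notin J$ equals $\sum_{j \in J}(1 - b_j(E))$. Let $I'$ attain the minimum in $\tau(E')$, and test $\tau(E)$ with a set $I \supseteq I' \cup J$ of size $\ell+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:codim}}
Below, $\tau_0$ and $c_0, c_1, \dots$ are positive universal constants.

\subsubsection{Small values of $\tau$}
We show that for a sufficiently small $\tau_0 \leq \frac15$,
\begin{equation}\label{eq:local}
\tau(E) \leq \tau_0 \quad \Longrightarrow \quad \cD(E) \geq c_0\min\{1, d(E)\}.
\end{equation}
Let $I$ attain the minimum in $\tau = \tau(E)$ and let $I^c$ be its complement. Since $\tau < 1$, the projection onto $\R^I$ is injective on $E$. Its image $E_0$ is a hyperplane in $\R^I$. Choose its unit normal $\xi \in \R^I$ so that $t_0 = \scal{\xi}{\1_I} \geq 0$. There is a linear map $R\colon \R^{I^c} \to E_0$ with
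\[
E = \{(y, -R^Ty) : y \in E_0\}, \qquad E^\perp = \{(t\xi + Rx, x) : t \in \R,\ x \in \R^{I^c}\}.
\]
In terms of the singular values of $R$, we have $\tau = \sum\frac{\sigma_i^2}{1+\sigma_i^2}$. So $\rho = \|R\|_{HS}$ satisfies $\tau \leq \rho^2 \leq \frac{\tau}{1-\tau} \leq \frac14$.

Let $Z = R(X_j)_{j \in I^c}$ and $\mu = |\E Z|$. Since $\1 \in E^\perp$, we have $\E Z = \1_I - t_0\xi$. Hence
\[
\mu^2 = \ell + 1 - t_0^2, \qquad M^2 := \E|Z|^2 = \mu^2 + \rho^2.
\]
Also, $\|P_E - P_{E_0}\|_{HS}^2 = 2\tau$ and $\|P_{E_0} - P_{E_I}\|_{HS}^2 = \frac{2\mu^2}{\ell+1}$, so that
\begin{equation}\label{eq:d-M}
d(E) \leq \sqrt2\rho + \mu \leq \sqrt3M.
\end{equation}
The above parametrisation of $E^\perp$ has Jacobian $\det(\mathrm{Id} + R^TR)^{1/2} \leq e^{\rho^2/2}$. Therefore
\[
p(E) \leq e^{\rho^2/2}\,\E\Phi(Z), \qquad \Phi(z) = \int_{\{t \,:\, z + t\xi \in [0,\infty)^I\}}e^{-\scal{\1_I}{z} - tt_0}\dd t, \quad z \in E_0.
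\]
On the domain of this integral,
\begin{equation}\label{eq:cone}
\scal{\1_I}{z} + tt_0 = \|z + t\xi\|_1 \geq |z + t\xi| \geq \max\{|z|, |t|\}.
\end{equation}

\emph{Case 1: $t_0 \geq \frac12$.} By \eqref{eq:cone}, $\Phi(z) \leq e^{-|z|}/t_0$. Expanding the exponential to the third order shows that $1 + x^2 \leq e^{0.9x}$ for $x \geq 0$. So $\sqrt{\ell+1}/t_0 \leq \sqrt{1 + 4\mu^2} \leq e^{0.9\mu}$.

Take a unit vector $\theta \in E_0$ with $\scal{\theta}{\E Z} = \mu$ and let $\alpha = R^T\theta$. Then $\sum\alpha_j = \mu$ and $|\alpha| \leq \rho \leq \frac12$, whence
\[
\E e^{-|Z|} \leq \E e^{-\scal{\theta}{Z}} = \prod_j\frac{1}{1+\alpha_j} \leq e^{-\mu + \rho^2}.
\]
On the other hand, $Z$ is log-concave, so $\E|Z|^4 \leq CM^4$ with a universal $C$, by Borell's lemma (see \cite[Chapter 2]{BGVV}). By the Paley--Zygmund inequality, $\mathbb{P}(|Z| \geq M/2)$ is bounded below by a positive universal constant. This gives $\E e^{-|Z|} \leq e^{-c_1\min\{1,M\}}$. We multiply these two bounds raised to the powers $0.9$ and $0.1$, and obtain
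\[
\sqrt{\ell+1}\,p(E) \leq \exp\left\{\tfrac32\rho^2 - \tfrac{c_1}{10}\min\{1,M\}\right\}.
\]
We have $\rho \leq \min\{1,M\}$, and $\rho \leq c_1/30$ if $\tau_0$ is small enough. Then $\cD(E) \geq \frac{c_1}{10}\min\{1,M\}$, and \eqref{eq:local} follows from \eqref{eq:d-M}.

\emph{Case 2: $t_0 < \frac12$.} By \eqref{eq:cone}, $\Phi \leq 2$ everywhere. If $m = \scal{\1_I}{z} > 0$, we substitute $r = \frac{t}{m + tt_0}$, which lies in $[-1,1]$ by \eqref{eq:cone}. As $x^2e^{-x} \leq 4e^{-2}$ for $x \geq 0$, we get
\[
\Phi(z) \leq \int_{-1}^1\frac{m}{(1 - rt_0)^2}\exp\left\{-\frac{m}{1 - rt_0}\right\}\dd r \leq \frac{8e^{-2}}{m}.
\]
The random variable $\scal{\1_I}{Z} = \scal{\E Z}{Z}$ has mean $\mu^2 > \ell + \frac34$ and variance at most $\rho^2\mu^2$. By Chebyshev's inequality, it is below $0.95\mu^2$ with probability at most $400\rho^2/\mu^2$. Since $\sqrt{\ell+1}/(\ell + \frac34) \leq \frac{4\sqrt2}{7}$,
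\[
\sqrt{\ell+1}\,\E\Phi(Z) \leq \frac{4\sqrt2}{7}\left(\frac{8e^{-2}}{0.95} + 800\rho^2\right) \leq 0.93 + 800\rho^2.
\]
For $\tau_0$ small enough this gives $\sqrt{\ell+1}\,p(E) \leq 0.95$, so \eqref{eq:local} holds in this case too.

\subsubsection{Values of $\tau$ bounded away from zero}
Next we show that
\begin{equation}\label{eq:mid}
\tau(E) \geq \tfrac12\tau_0 \quad \Longrightarrow \quad \cD(E) \geq c_2.
\end{equation}
Let $\ell_0 = \lceil 2/\tau_0\rceil$. By \eqref{eq:delete} and \eqref{eq:D>0}, we always have $\cD(E) \geq \epsilon(E)\log\frac{\ell+1}{\ell}$. Together with \eqref{eq:BL2}, this gives $\cD(E) \geq c_3\tau(E)$ for $1 \leq \ell \leq \ell_0$. We set
\[
c_2 = \min\left\{\tfrac12c_3\tau_0,\ c_0\sqrt{\tau_0/2},\ \tfrac14\tau_0\right\},
\]
so that \eqref{eq:mid} holds for $\ell \leq \ell_0$, and proceed by induction on $\ell > \ell_0$.

If $\tau(E) \leq \tau_0$, we use \eqref{eq:local} and \eqref{eq:d-tau}. If $\tau(E) > \tau_0$ and $\epsilon(E) = 0$, we use \eqref{eq:BL2}. In the remaining case, take $j$ and $E'$ as in \eqref{eq:delete}. Then $1 - b_j < \frac{1}{\ell+1} < \frac12\tau_0$, so $\tau(E') \geq \frac12\tau_0$ by Lemma \ref{lm:tau}. Hence $\cD(E) \geq \cD(E') \geq c_2$.

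\subsubsection{Large values of $\tau$}
Lastly, writing $\cD = \cD(E)$, we show that
\begin{equation}\label{eq:large}
\tau(E) \leq 2 + 23\cD.
\end{equation}
Let $L_i = \log(i+1)$ and $E^{(\ell)} = E$. As long as $L_i > \frac12L_\ell$ and $\epsilon_i := \epsilon(E^{(i)}) > 0$, we pass from $E^{(i)}$ to $E^{(i-1)} = E^{(i)} \cap e_{j_i}^\perp$, where $j_i$ maximises $b_j(E^{(i)})$. Suppose that the process stops at $E^{(m)}$. By \eqref{eq:delete} and \eqref{eq:D>0},
\begin{equation}\label{eq:chain}
\cD(E^{(i)}) \leq \cD \quad (m \leq i \leq \ell), \qquad \sum_{i=m+1}^\ell\epsilon_i(L_i - L_{i-1}) \leq \cD.
\end{equation}
For $m < i \leq \ell$, we have $1 - b_{j_i}(E) \leq 1 - b_{j_i}(E^{(i)}) < \frac{1}{i+1} < e^{-L_\ell/2}$. So \eqref{eq:BL1} yields
\[
\sum_{i=m+1}^\ell\big(1 - b_{j_i}(E)\big) \leq \frac{2}{L_\ell}(L_\ell + \cD) \leq 2 + 3\cD.
\]
By Lemma \ref{lm:tau}, $\tau(E) \leq \tau(E^{(i)}) + 2 + 3\cD$ for every $m \leq i \leq \ell$.

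There is an index $i \geq 1$ in this range with $\epsilon_iL_\ell \leq 2\cD$. Indeed, if $L_m > \frac12L_\ell$, then $\epsilon_m = 0$. Otherwise, the weights $L_i - L_{i-1}$ in \eqref{eq:chain} add up to at least $\frac12L_\ell$. For such $i$, inequality \eqref{eq:BL2} gives $\cD \geq \frac14\tau(E^{(i)}) - 4\cD$, that is $\tau(E^{(i)}) \leq 20\cD$. This proves \eqref{eq:large}.

To conclude, \eqref{eq:local} and \eqref{eq:mid} show that $\cD \geq c_4\min\{1, d(E)\}$ for every $E$. This settles the case $d(E) \leq 1$. If $d(E) > 1$, then $\cD \geq c_4$, and \eqref{eq:d-tau} with \eqref{eq:large} gives $d(E)^2 \leq 6 + 46\cD \leq (46 + 6/c_4)\cD$. \qed

\begin{remark}\label{rem:opt}
Both terms in the exponent of Theorem \ref{thm:codim} are of the right order, uniformly in $\ell$. For $n \geq \ell+1$ and $0 < \eta \leq \frac12$, let
\[
E^\perp = \{x : \ x_1 = \dots = x_\ell, \ \ x_{\ell+1} = (1-\eta)x_1 + \eta x_{\ell+2}\}.
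\]
The cone in \eqref{eq:vol} is then simplicial, and
\[
p(E) = \frac{\sqrt{\ell(1+\eta^2) + (1-\eta)^2}}{(\ell+1-\eta)(1+\eta)} \geq \frac{1}{(1+\eta)\sqrt{\ell+1}}.
\]
Each of $b_1, \dots, b_{\ell+2}$ is at least $\eta^2/2$, so $d(E)^2 \geq \eta^2/2$ by \eqref{eq:d-tau}. Thus $\cD(E) \leq 2\eta \leq 2\sqrt2\,d(E)$, whilst $d(E) \to 0$ as $\eta \to 0$.

For $1 \leq m < \ell$ and $n \geq \ell+m$, let $E = E_{I_0}\oplus\dots\oplus E_{I_m}$, where the sets $I_i$ are disjoint, $|I_0| = \ell-m+1$ and $|I_1| = \dots = |I_m| = 2$. Then $p(E)^2 = 2^{-m}/(\ell-m+1)$ and $\tau(E) = m/2$. Hence $m/2 \leq d(E)^2 \leq m+2$ and $\cD(E) \leq m\log2 \leq 2d(E)^2$.
\end{remark}

\end{document}
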